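\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the $\mathcal{H}_4$ Property of 2-Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekstein and Fleischner proved that, for any four distinct vertices $x_1,\dots,x_4$ of a 2-connected graph $G$, some hamiltonian cycle of $G^2$ passes through four distinct edges $x_iy_i$ of $G$, and that four cannot be replaced by five. We give a short, self-contained proof based on Euler tours and parity.

{\bfseries Keywords}: square of a graph, hamiltonian cycle, Euler tour

{\bfseries 2020 Mathematics Subject Classification:} 05C45, 05C38
\end{abstract}

\section{Introduction}
Undefined terms can be found in Bondy and Murty, \cite{Bon}. Graphs are finite and simple, apart from the auxiliary multigraphs introduced in Section 2.

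A \emph{2-block} is a 2-connected graph. Two vertices are adjacent in the \emph{square} $G^2$ if their distance in $G$ is one or two. Fleischner, \cite{Fle1}, proved that the square of every 2-block is hamiltonian. Shorter proofs are due to \v{R}\'{\i}ha, \cite{Riha}, and Georgakopoulos, \cite{Geo}, and a proof yielding a linear-time algorithm is given in \cite{Als}. M\"uttel and Rautenbach, \cite{Mut}, found a short proof of the stronger version from \cite{Fle2}, in which edges of $G$ are required at two given vertices. Ekstein and Fleischner determined at how many vertices an edge of $G$ can be required.

\begin{definition}
A graph $G$ has the \emph{$\mathcal{H}_k$ property} if, whenever $x_1,\dots,x_k$ are distinct vertices, some hamiltonian cycle of $G^2$ passes through $k$ distinct edges of $G$ of the form $x_1y_1,\dots,x_ky_k$.
\end{definition}

\begin{theorem}\emph{\textbf{\cite{EkFle}}}
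\label{main}
Every 2-block of order at least four has the $\mathcal{H}_4$ property. For every $n\geq 5$, some 2-block of order $n$ fails to have the $\mathcal{H}_5$ property.
\end{theorem}

The proof in \cite{EkFle}, the only one known to us, rests on the $\mathcal{F}_4$ property of 2-blocks. This is an analogous statement for hamiltonian paths, whose proof fills the two long papers \cite{ChiaEkFle} and \cite{FleChia}. The proof also uses the EPS-graphs of \cite{FleHob} and a reduction with thirteen cases from \cite{Fle1}. In \cite{EkFle2}, where Theorem \ref{main} is applied to graphs with cutvertices, Ekstein and Fleischner remark that the short methods listed above appear insufficient for a short proof of it.

The proof below assumes none of these results, not even Fleischner's theorem. We represent each vertex by an auxiliary edge inside its closed neighborhood, so that an Euler tour of the auxiliary edges is a hamiltonian cycle of $G^2$. For questions of parity and connectedness, a path of $G$ ending at $x_i$ then behaves like a single vertex. This reduces the theorem to a parity problem on a 4-cycle.

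Several ideas come from earlier work. Lemma \ref{earexists} and its proof adapt a lemma of \v{R}\'{\i}ha, \cite{Riha}; see also \cite[Section 10.3]{Die}. Correcting parities along paths, with the help of one special vertex on each ear, and then shortcutting an Euler tour is the method of \cite{Geo} and \cite{Als}. Reading the edges of a tour as the vertices of a hamiltonian cycle is familiar from line graphs. Lemma \ref{sun} is a routine use of Tutte's deletion--contraction argument, and the count showing sharpness is that of \cite{EkFle}. What we add is the criterion in Lemma \ref{criterion}, the control of connections in Lemmas \ref{ear} and \ref{cover} (compare \cite[Theorem 1]{ChiaEkFle} for EPS-graphs), and their use in Section 3.

\section{Preliminaries}
Throughout, $G$ is a 2-block with vertex set $V$. We write $N[v]$ for the closed neighborhood of $v$ in $G$, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. Thus $|N(U)|\geq 2$ whenever $U\neq\emptyset$ and $|V\setminus U|\geq 2$. A path has a first and a last vertex, which may coincide, and we use the same symbol for a path and its vertex set.

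Let $M$ be a multigraph on $V$; loops are allowed and contribute 2 to the degree $d_M$. A vertex or a set of vertices is \emph{even} or \emph{odd} in $M$ according to the parity of its degree sum. We say that $M$ \emph{joins} $A$ to $B$ if some component of $M$ meets both $A$ and $B$. Every component is even, and an odd set meets some component in an odd set. Hence:
\begin{equation}
\label{hand}
\text{if $A$ is odd in $M$, then $M$ joins $A$ to an odd vertex outside $A$.}
\end{equation}

\begin{definition}
For $U\subseteq V$, a \emph{$U$-system} is a multigraph on $V$ consisting of one edge $e_v$ for each $v\in U$, where both ends of $e_v$ lie in $N[v]$. It is a \emph{cover} of $U$ if in it every vertex of $U$ is even, and is either isolated or joined to $V\setminus U$.
\end{definition}

If $M$ is a $U$-system and $D$ is a component of $G[U]$, let $M_D$ consist of the edges $e_v$ with $v\in D$. These edges have their ends in $D\cup N(D)$, and no other edge of $M$ meets $D$. So $M$ is a cover of $U$ if and only if each $M_D$ is a cover of $D$.

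A \emph{link} of a path is an edge of $G$ incident with its first vertex. A \emph{choice of links} $F$ for a family of disjoint paths assigns at most one link to each path. We write $M+F$ for $M$ with these links added as new edges; an edge assigned to two paths is added twice.

\begin{lemma}
\label{absorb}
Let $M$ be a $U$-system, let $A_1,\dots,A_t$ be disjoint paths in $G-U$, and let $F$ be a choice of links such that every $A_i$ is even in $M+F$. Then $M$ extends to a $(U\cup A_1\cup\dots\cup A_t)$-system in which
\begin{itemize}
\item[(i)] all vertices of the paths are even, and all other vertices have the same degree as in $M+F$;
\item[(ii)] the components have the same vertex sets as in $M+F+A_1+\dots+A_t$;
\item[(iii)] the last vertex $x$ of each path is an end of $e_x$.
\end{itemize}
\end{lemma}

\begin{proof}
For each of the paths $v_1\dots v_m$, let $e_{v_1}$ be its link, or a loop at $v_1$ if it has none, and let $e_{v_j}=v_{j-1}v_j$ for $j\geq 2$. Now (ii) and (iii) hold and every path is even.

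For $j=1,\dots,m-1$ in turn, if $v_j$ is odd, move one end of $e_{v_j}$ from $v_j$ to $v_{j+1}$. The ends of $e_{v_j}$ stay in $N[v_j]$. The components are preserved, because $e_{v_{j+1}}$ is still the edge $v_jv_{j+1}$. Only the degrees of $v_j$ and $v_{j+1}$ change, and their sum does not. In the end $v_1,\dots,v_{m-1}$ are even, hence so is $v_m$, and $e_{v_m}$ has not been moved.
\end{proof}

We call this operation \emph{absorbing} the paths. Suppose now that $M$ is a cover of $U$ and that the paths $A_1,\dots,A_t$ partition $V\setminus U$. A choice of links $F$ in $G-U$ is \emph{good} for $M$ if the paths are all even in $M+F$ and all lie in one component of $M+F+A_1+\dots+A_t$.

\begin{lemma}
\label{criterion}
If there is a good choice of links, then $G^2$ has a hamiltonian cycle through distinct edges $z_1y_1,\dots,z_ty_t$ of $G$, where $z_i$ is the last vertex of $A_i$.
\end{lemma}

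\begin{proof}
Absorbing the paths gives a $V$-system in which all vertices are even. Every non-isolated vertex is joined to the paths, so all edges lie in one component. Take an Euler tour
$$c_0,\ e_{v_1},\ c_1,\ e_{v_2},\ \dots,\ e_{v_n},\ c_n=c_0,$$
with indices modulo $n=|V|$. Since $c_j\in N[v_j]\cap N[v_{j+1}]$, the sequence $v_1v_2\dots v_nv_1$ is a hamiltonian cycle of $G^2$. Give its edge $v_jv_{j+1}$ the label $c_j$. By Lemma \ref{absorb}(iii), some edge $z_iy_i$ of this cycle has label $z_i$. Then $z_i\in N[y_i]$, so $z_iy_i\in E(G)$. These $t$ edges are distinct because their labels are.
\end{proof}

Next we construct covers. An \emph{ear} of $U$ is a path $aQb$ in $G$ with ends $a,b\notin U$ and nonempty interior $Q\subseteq U$. It is \emph{bound} if some vertex of $Q$ has no neighbor in $U\setminus Q$.

\begin{lemma}
\label{earexists}
Let $U,A,B$ partition $V$, and let $D$ be a component of $G[U]$ with neighbors in both $A$ and $B$. Then $U$ has a bound ear $aQb$ with $a\in A$, $b\in B$ and $Q\subseteq D$.
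\end{lemma}

\begin{proof}
Consider the ears $aQb$ with $a\in A$, $b\in B$ and $Q\subseteq D$; there is at least one. An ear containing all of $D$ is bound. If there is no such ear, choose an ear and a component $C$ of $G[D\setminus Q]$ with $|C|$ as small as possible. Note that $N(C)\subseteq Q\cup A\cup B$, that $N(C)$ meets $Q$, and that $|N(C)|\geq 2$.

If $C$ has at least two neighbors on $Q$, take two with no other neighbor of $C$ between them, and reroute the ear between them through $C$. Otherwise $C$ has a unique neighbor $u$ on $Q$ and another neighbor $a'$, say in $A$; replace the segment from $a$ to $u$ by a path from $a'$ through $C$ to $u$.

In both cases the new interior $Q'$ contains $N(C)\cap D$. A component of $G[C\setminus Q']$ would therefore be a component of $G[D\setminus Q']$ smaller than $C$. Hence $C\subseteq Q'$, and any vertex of $C$ shows that the new ear is bound.
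\end{proof}

\begin{lemma}
\label{ear}
Let $P=aQb$ be a bound ear of $U$, and let $M$ be a cover of $U\setminus Q$. Then $M$ extends to a cover $M'$ of $U$ with $d_{M'}(a)=d_M(a)+1$. Moreover, either $M'$ joins $a$ to $b$, or $M$ also extends to a cover $M''$ of $U$ with $d_{M''}(a)=d_M(a)$. Neither extension changes a degree outside $P$.
\end{lemma}

\begin{proof}
Write $Q=Q_1yQ_2$, where $y$ has no neighbor in $U\setminus Q$ and $Q_1,Q_2$ may be empty. Then $y$ is isolated in $M$. To absorb an initial segment of $Q$ \emph{from $a$} means to direct it away from $a$ and to use the edge of $P$ at $a$ as its link; similarly for $b$. Each extension below makes every vertex of $Q$ even, and either isolated or joined to $V\setminus U$, and changes no degree outside $P$. It is therefore a cover of $U$.

If $Q$ is odd in $M$, absorb it from $a$ to obtain $M'$, and from $b$ to obtain $M''$. Otherwise $Q_1$ and $Q_2$ have the same parity.

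If both are even, add an edge $e_y$ between the two neighbors of $y$ on $P$. This makes each nonempty $Q_i$ odd. Absorb $Q_1$ from $a$ and $Q_2$ from $b$, omitting empty paths. The resulting $M'$ joins $a$ to $b$, and the degree of $a$ has grown by one.

If both are odd, obtain $M'$ by absorbing $Q_1y$ from $a$ and $Q_2$ from $b$. By \eqref{hand}, $M$ joins $Q_2$ to $Q_1$ or to $V\setminus U$. In the first case $M'$ joins $a$ to $b$. In the second case, absorbing $Q$ into $M$ without a link gives $M''$.
\end{proof}

\begin{lemma}
\label{cover}
Every $U\subseteq V$ with $|V\setminus U|\geq 2$ has a cover. If $U,A,B$ partition $V$ and some component of $G[U]$ has neighbors in both $A$ and $B$, then some cover of $U$ joins $A$ to $B$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Every component of $G[U]$ has at least two neighbors, so suitable sets $A,B$ exist and it suffices to prove the second statement. Take an ear $aQb$ from Lemma \ref{earexists} and, by induction, a cover of $U\setminus Q$. Apply Lemma \ref{ear}. If $M'$ does not join $a$ to $b$, then $A$ is odd in one of $M'$ and $M''$, and that cover joins $A$ to $B$ by \eqref{hand}.
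\end{proof}

The paths for Lemma \ref{criterion} will come from the following subgraph. A \emph{sun} consists of a cycle $K$ and disjoint paths $L_1,\dots,L_t$, its \emph{legs}, where $L_i$ meets $K$ exactly in its first vertex $k_i$. A leg may be a single vertex.

\begin{lemma}
\label{sun}
Any four vertices of $G$ are the last vertices of the legs of a sun with four legs.
\end{lemma}

\begin{proof}
Let $X$ be the set of the four vertices. We claim that there are disjoint connected sets $V_1,\dots,V_4$, each containing one vertex of $X$, with an edge between $V_i$ and $V_{i+1}$ for every $i$ modulo 4. We use induction on $|E(G)|$. If $V=X$, then $G$ contains a 4-cycle. Otherwise take an edge $uv$ with $v\notin X$. If $G/uv$ is a 2-block, apply induction to it, with the new vertex in the role of $u$, and undo the contraction. If not, then $G-\{u,v\}$ is disconnected, and two of its components yield a cycle with chord $uv$. Then $G-uv$ is a 2-block and induction applies again.

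Now complete the four edges to a cycle $K$ by paths inside the sets $V_i$, and let $L_i$ be a shortest path in $G[V_i]$ from $K$ to $X$.
\end{proof}

Given a sun with $t\geq 3$ legs, orient $K$ and number the legs so that $k_1,\dots,k_t$ occur in this cyclic order, with indices modulo $t$. Let $I_i$ be the possibly empty segment of $K$ strictly between $k_{i-1}$ and $k_i$. The path
$$A_i=I_iL_i$$
is called an \emph{arm}. The arms partition the vertices of the sun. The edge $f_i$ of $K$ leaving $k_{i-1}$ is a link of $A_i$ whose other end lies in $A_{i-1}$. Thus, if each arm is viewed as a single vertex, the links $f_1,\dots,f_t$ form a cycle.

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let four distinct vertices of $G$ be given. Take a sun from Lemma \ref{sun}, with the notation above, and number the given vertices so that $A_i$ ends at $x_i$. Let $U$ be the set of vertices outside the sun. By Lemma \ref{criterion}, it suffices to find disjoint paths whose last vertices include $x_1,\dots,x_4$, a cover of the remaining vertices, and a good choice of links. In any such cover the number of odd paths is even. Unless stated otherwise, the paths are $A_1,\dots,A_4$.

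\medskip
\noindent
\emph{Case 1.} Some component of $G[U]$ has neighbors in both $A_1\cup A_3$ and $A_2\cup A_4$.

By Lemma \ref{cover}, some cover $M$ of $U$ joins two consecutive arms, say $A_4$ and $A_1$. Take $f_2,f_3,f_4$ in turn, as needed to make $A_1,A_2,A_3$ even; then $A_4$ is even too. The complement of this choice in $\{f_1,\dots,f_4\}$ also makes all arms even. One of the two choices contains at least two of $f_2,f_3,f_4$, and it is good.

\medskip
\noindent
\emph{Case 2.} For every component $D$ of $G[U]$, the set $N(D)$ lies in $A_1\cup A_3$ or in $A_2\cup A_4$.

Let $M$ be a cover of $U$. In each $M_D$, and hence in $M$, the arms $A_1,A_3$ have the same parity, and so do $A_2,A_4$. If all arms are even, then $f_1,\dots,f_4$ is a good choice. By symmetry we may thus assume that $A_1$ and $A_3$ are odd. Fix a component $D$ such that $A_1$ is odd in $M_D$. Then $N(D)\subseteq A_1\cup A_3$, and $M_D$ joins $A_1$ to $A_3$ by \eqref{hand}. If $A_2$ and $A_4$ are odd as well, then $f_1,f_3$ is a good choice. So we may assume that
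$$A_1,A_3\text{ are odd and }A_2,A_4\text{ are even in }M.$$
By Lemma \ref{earexists}, $U$ has a bound ear $P=aQb$ with $a\in A_1$, $b\in A_3$ and $Q\subseteq D$. At least one of the following subcases applies.

\medskip
\emph{Subcase 2.1}: $I_2=I_3=\emptyset$.

Here $f_3=k_2k_3$ is a link of $A_2$ as well as of $A_3$. Assigning $f_1,f_3,f_3,f_4$ to $A_1,A_2,A_3,A_4$ adds $1,2,3,2$ to their respective degree sums and connects them. This choice is good for $M$.

\medskip
\emph{Subcase 2.2}: $a\in I_1$ or $b\in I_3$.

Shifting the indices by two and reversing $P$ if necessary, assume that $b\in I_3$. Replace $M_D$ in $M$ by a cover of $D\setminus Q$. This gives a cover $M_0$ of $U\setminus Q$ in which $A_2$ and $A_4$ are still even.

If $A_1$ is odd in $M_0$, then Lemma \ref{ear} extends $M_0$ to a cover of $U$ in which $A_1,A_2,A_4$, and hence all four arms, are even. For this cover, $f_1,\dots,f_4$ is a good choice.

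If $A_1$ is even in $M_0$, replace $A_3$ by two paths. The path $A_3'$ follows $A_3$ up to $b$ and then runs backwards through $Q$. The path $A_3''$ is the part of $A_3$ after $b$; it contains $k_3$ and ends at $x_3$. The five paths partition the vertices outside $U\setminus Q$. Assign $f_1,f_2,f_3,f_4$ to $A_1,A_2,A_3',A_4$. These links connect the five paths in the order
$$A_3'',\ A_4,\ A_1,\ A_2,\ A_3'$$
and leave the middle three even. Hence $A_3'$ and $A_3''$ now have the same parity. If both are odd, assign to $A_3''$ the edge from $b$ to its first vertex. The resulting choice is good for $M_0$.

\medskip
\emph{Subcase 2.3}: $a\in L_1$, $b\in L_3$, and $I_2$ or $I_3$ is nonempty.

Here we use only the sun and the path $P$, and discard $M$. We may therefore assume that $I_3\neq\emptyset$: otherwise reverse $K$ and $P$, interchange the indices 1 and 3, and redefine the arms accordingly.

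Form a cycle by following $P$ from $a$ to $b$, then $L_3$ back to $k_3$, then $K$ through $k_4$ to $k_1$, and then $L_1$ to $a$. Together with $L_4$, the part of $L_1$ from $a$ to $x_1$, and the part of $L_3$ from $b$ to $x_3$, it is a sun with three legs. This sun contains $k_1$ and $k_3$ and is disjoint from $A_2$ and $I_3$. As our four paths we take its three arms and $A_2$.

The set of remaining vertices is $U'=(U\setminus Q)\cup I_3$. The component of $G[U']$ containing $I_3$ has the neighbors $k_2\in A_2$ and $k_3\notin A_2$. By Lemma \ref{cover}, some cover of $U'$ joins $A_2$ to one of the three new arms. If $A_2$ is odd in this cover, assign to it the link $f_2$, whose other end is $k_1$. Now $A_2$ is even, so either none or two of the new arms are odd. The three links of the new sun form a triangle on these arms. If no arm is odd, take all three links; otherwise take the two that meet the even arm. This choice is good.

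Hence $G$ has the $\mathcal{H}_4$ property.

\bigskip
For the second statement, consider the 2-block $K_{2,n-2}$ with $n\geq 5$. Each of its edges is incident with one of two fixed vertices. A cycle in its square therefore contains at most four of its edges, and the $\mathcal{H}_5$ property fails.
\end{proof}

\section{Conclusion}
Theorem \ref{main}, and with it Fleischner's theorem, follows by parity arguments from two elementary facts about 2-blocks: bound ears exist, and any four vertices are the ends of the legs of a sun. The second fact fails for the five vertices of $K_{2,3}$, which is also the smallest of the examples above. The question in \cite{EkFle} of a short proof of the $\mathcal{F}_4$ property is not addressed here; that property is simply no longer needed for Theorem \ref{main}.

\end{document}
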